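\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dd}{\mathsf d}
\newcommand{\Len}{\operatorname{Length}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Optimal rates for principal curves in metric spaces\\ and in Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve of probability measures on a convex body in $\mathbb R^d$ is observed at $N$ unknown times, through $M$ samples at each time. Warren, Afanassiev, Kobayashi, Kim and Schiebinger proved that length-penalized principal curves recover it in an iterated limit, and asked for a quantitative theory. We show that the minimax rate in $W_2$ for recovering a bi-Lipschitz curve, together with the positions of the observations on it, is
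\[
\frac{\log N}{N}+\Big(\frac{\log N}{M}\Big)^{1/4}+(NM)^{-1/(d+1)}.
\]
If the local ratio of arc length to distance is bounded by a constant less than $2$, principal curves attain this rate: as they stand for $d\le4$, and after a pooling step for $d\ge5$. The threshold $2$ is sharp. The upper bound rests on a deterministic estimate in geodesic metric spaces. We also prove consistency in a joint limit for every injective curve of finite length.
\end{abstract}

\section{Introduction}

A principal curve summarizes a data set by a short curve which stays close to the data \cite{HS}. Warren, Afanassiev, Kobayashi, Kim and Schiebinger \cite{W} carried this idea to metric spaces, with the following experiment in mind. Many embryos of unknown ages are sequenced, and each yields a sample of cell states. One wants to recover the curve of distributions which the cells follow, and the order of the embryos along it.

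Formally, let $V\subset\mathbb R^d$ be compact and convex with nonempty interior, and let $\rho:[0,1]\to(\cP(V),W_2)$ be continuous. Times $t_1,\dots,t_N$, with $N\ge2$, are i.i.d.\ uniform on $[0,1]$ and are not observed. Given the times, we observe independent \emph{batches}, the $n$th consisting of $M$ i.i.d.\ samples from $\rho_{t_n}$. Its empirical measure is $\hat\rho_n$. The estimator of \cite{W} minimizes
\begin{equation}\label{eq:F}
F(\gamma_1,\dots,\gamma_K)=\frac1N\sum_{n=1}^N\min_k\dd^2(x_n,\gamma_k)+\beta\sum_{k=1}^{K-1}\dd(\gamma_k,\gamma_{k+1})
\end{equation}
over the \emph{knots} $\gamma_k$, with $x_n=\hat\rho_n$ and $\dd=W_2$. We call a constant-speed piecewise geodesic interpolation $\hat\gamma$ of a global minimizer an \emph{empirical principal curve}. A \emph{projection pseudotime} $\hat\tau_n$ is a minimizer of $\tau\mapsto\dd(x_n,\hat\gamma_\tau)$.

The main theorem of \cite{W} states that if $\rho$ is injective and Lipschitz, then $\hat\gamma$ converges to $\rho$ up to reparametrization, provided one first sends $N,M,K\to\infty$ and only afterwards $\beta\to0$. It gives no error bound, and no rule for choosing $\beta$ from the sample size. Section 5 of \cite{W} asks for a finite-sample analysis in $N,M,K,\beta$, and asks which quantitative form of injectivity is the relevant one. We answer both questions and determine the minimax rate.

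\subsection{Contributions and overview}

We compare curves in the unoriented Fr\'echet distance
\[
\dd_F(\gamma,\rho)=\inf_{\varphi_1,\varphi_2}\ \sup_{t\in[0,1]}\dd(\gamma_{\varphi_1(t)},\rho_{\varphi_2(t)}),
\]
where $\varphi_1,\varphi_2$ run over the continuous monotone surjections of $[0,1]$. It dominates the Hausdorff distance $\dd_H$ between the ranges, and it also sees the order in which they are traced. An estimator returns a curve $\hat\gamma$ and pseudotimes $\hat\tau_1,\dots,\hat\tau_N$. Its loss is
\[
\cL=\max\Big\{\dd_F(\hat\gamma,\rho),\ \max_n\dd(\hat\gamma_{\hat\tau_n},\rho_{t_n})\Big\}.
\]
For $\kappa,L\ge1$, let $\cC(\kappa,L)$ be the class of curves such that, for all $s<t$,
\begin{gather}
(t-s)/L\le\Len(\rho|_{[s,t]})\le L(t-s),\label{eq:speed}\\
\Len(\rho|_{[s,t]})\le\kappa\,\dd(\rho_s,\rho_t)\quad\text{whenever }\dd(\rho_s,\rho_t)\le1/L.\label{eq:distortion}
\end{gather}
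Thus $\kappa$ bounds the \emph{local distortion} of $\rho$. These curves satisfy
\begin{equation}\label{eq:bilip}
|s-t|/(\kappa L)\le\dd(\rho_s,\rho_t)\le L|s-t|,
\end{equation}
and every bi-Lipschitz curve lies in one of the classes. Put
\[
\varepsilon_{N,M}=\frac{\log N}N+\Big(\frac{\log N}M\Big)^{1/4}+M^{-1/d},\qquad
r_{N,M}=\frac{\log N}N+\Big(\frac{\log N}M\Big)^{1/4}+(NM)^{-1/(d+1)}.
\]

\begin{theorem}[Optimal rates]\label{thm:main}
Let $\kappa>1$ and $L\ge1$. The following hold for all $N\ge2$ and $M\ge1$, with positive constants $c,C$ depending only on $V,\kappa,L$.
\begin{enumerate}
\item[(i)] Let $\kappa<2$, $\rho\in\cC(\kappa,L)$ and $\beta\ge C(\varepsilon_{N,M}^2+K^{-2})$. With probability at least $1-2N^{-2}$, every empirical principal curve, with its projection pseudotimes, satisfies $\cL\le C\sqrt\beta$.
\item[(ii)] If $L$ exceeds a constant $L_0(V)$, then, with the infimum taken over all estimators,
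\[
c\min\{1,r_{N,M}\}\le\inf\sup_{\rho\in\cC(\kappa,L)}\E\cL\le C\min\{1,r_{N,M}\}.
\]
\item[(iii)] If $\kappa<2$, the upper bound in (ii) is attained by empirical principal curves with $\beta$ a constant multiple of $r_{N,M}^2$ and any $K\ge1/r_{N,M}$. They are fitted to the $\hat\rho_n$ if $d\le4$, and to the pooled measures of Section~\ref{sec:pool} if $d\ge5$.
\item[(iv)] If $\kappa>2$, $d\ge2$ and $L\ge L_1(V,\kappa)$, then (i) fails. Whenever $C(\varepsilon_{N,M}^2+K^{-2})\le\beta\le c$, there is $\rho\in\cC(\kappa,L)$ for which, with probability at least $1-N^{-2}$, every empirical principal curve has $\dd_F(\hat\gamma,\rho)\ge c$.
\end{enumerate}
\end{theorem}

Estimating only the range of $\rho$ is no easier, up to a power of $\log N$ (Theorem~\ref{thm:lower}).

Without any quantitative injectivity, we can still replace the iterated limit of \cite{W} by a joint one. Let $\psi_d(n)$ equal $n^{-1/2}$ for $d\le3$, $(\log(2n)/n)^{1/2}$ for $d=4$, and $n^{-2/d}$ for $d\ge5$.

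\begin{theorem}[Consistency in a joint limit]\label{thm:joint}
Let $\rho$ be injective with finite length. Let $M,K,\beta$ depend on $N$, with $\beta\to0$ and $\psi_d(M)+K^{-2}=o(\beta)$ as $N\to\infty$. Then, almost surely, every sequence of empirical principal curves satisfies $\dd_F(\hat\gamma,\rho)\to0$.
\end{theorem}

No subsequence is taken, and $M$ may grow arbitrarily slowly. The exceptional null set does not depend on $K$ or $\beta$, so a diagonal argument recovers the iterated limit.

Section~\ref{sec:metric} contains the deterministic results in metric spaces. Section~\ref{sec:wass} bounds the sampling error in Wasserstein space and reduces it by pooling. Section~\ref{sec:ser} combines these results, derives a guarantee for the ordering, and states the lower bounds. The longer proofs are in the appendices.

\subsection{Related work}

\paragraph{Comparison to work on principal curves.}
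The estimator and the model are those of \cite{W}, which contains the only recovery theorem for this problem that we know of. In Euclidean space, K\'egl et al.\ \cite{KKLZ} bound the excess risk of length-constrained curves, rather than their distance to a true curve. Delattre and Fischer \cite{DF} prove Hausdorff consistency under vanishing noise, without rates. The penalized functional is studied in \cite{LS,KS}, and Kirov and Slep\v cev \cite{KS} identify $\sqrt\beta$ as its smoothing scale. Rates for other estimators of Euclidean curves and manifolds are known under a lower bound on the reach \cite{GPVW,AL}.

\paragraph{Comparison to work on seriation.}
Giesen \cite{G} and Althaus and Mehlhorn \cite{AM} show that a traveling salesman path orders a sufficiently dense noiseless sample from a fixed, sufficiently regular curve. We allow noise and moving knots, and ask for bounds which are uniform over a class. The threshold $2$ comes from this uniformity. Rates for seriation from a noisy similarity matrix are obtained in \cite{IGV,NS}, where no curve of measures has to be estimated.

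\paragraph{Comparison to work on estimating measures.}
For known times, Kim \cite{K} obtains the exponent $1/(d+1)$ for a Lipschitz curve of densities by pooling neighboring snapshots. Here we do not know which snapshots are neighbors. Our pooling step adapts the resilience condition of Steinhardt, Charikar and Valiant \cite{SCV}, and uses tests between convex sets in the manner of Le Cam and Birg\'e \cite{B}. The lower bounds use standard testing arguments \cite{T} and moment matching, as in \cite{TKV}.

\section{Rates for principal curves in metric spaces}\label{sec:metric}

In this section $(X,\dd)$ is a compact geodesic metric space, and $t_n\in[0,1]$ and $x_n\in X$ are deterministic. The definitions of Section 1 apply unchanged.

\begin{defn}
The times are \emph{$\Delta$-regular} if every interval $I\subset[0,1]$ with $|I|\ge\Delta$ contains between $N|I|/2$ and $2N|I|$ of them.
\end{defn}

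\begin{theorem}[Deterministic error bound]\label{thm:det}
Let $1\le\kappa<2$ and $L\ge1$. There are $\theta,C>0$, depending only on $\kappa$ and $L$, with the following property. Suppose that $\rho\in\cC(\kappa,L)$, the times are $\Delta$-regular, $\dd(x_n,\rho_{t_n})\le\varepsilon$ for all $n$, and
\[
\sqrt\beta\le\theta,\qquad\max\{\varepsilon,\Delta,1/K\}\le\theta\sqrt\beta.
\]
Then every empirical principal curve, with its projection pseudotimes, satisfies $\cL\le C\sqrt\beta$.
\end{theorem}

The proof is in Appendix~\ref{app:metric}. A global comparison with $\rho$ is not enough, because a minimizer which cuts corners may be much shorter than $\rho$. We make the comparison locally instead. Passing twice along an arc of length $a$ costs about $2a/\kappa$ or more, while following the arc costs $a$. When $\kappa<2$, we can therefore improve any curve which doubles back over a distance much larger than $\sqrt\beta$. When $\kappa>2$, doubling back can be optimal.

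\begin{prop}[Sharpness of the threshold]\label{prop:zigzag}
Let $\kappa>2$, and let $X$ contain an isometric copy of the Euclidean square $[0,a]^2$. There are $L,c>0$, depending only on $\kappa$ and $a$, such that for each $0<\beta\le c$ some $\rho\in\cC(\kappa,L)$ has the following property. If $x_n=\rho_{t_n}$, the times are $\Delta$-regular, and $\max\{\Delta,1/K\}\le c\sqrt\beta$, then every empirical principal curve has $\dd_F(\hat\gamma,\rho)\ge c$.
\end{prop}

\begin{rem}
Reach and Ahlfors--David regularity are proposed in \cite{W} as candidate notions of quantitative injectivity. Positive reach is not needed: Theorem~\ref{thm:det} applies to every simple Euclidean polygonal arc whose angles exceed $60^\circ$. Ahlfors--David regularity is not enough, since the curves in Proposition~\ref{prop:zigzag} are uniformly bi-Lipschitz.
\end{rem}

\begin{rem}
Those curves are zigzags within distance $O(\sqrt\beta)$ of a segment, so their points are also noisy observations of a geodesic. Hence the condition $\varepsilon\le\theta\sqrt\beta$ in Theorem~\ref{thm:det} is sharp up to the constant, even for $\kappa=1$.
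\end{rem}

\section{Sampling error in the space of probability measures}\label{sec:wass}

We now take $X=(\cP(V),W_2)$, which is compact and geodesic. The proofs for this section are in Appendix~\ref{app:wass}.

\begin{lem}\label{lem:emp}
Let $\hat\mu$ be the empirical measure of $n$ independent points of $V$, and let $\bar\mu$ be the average of their laws. Then $\E W_2^2(\hat\mu,\bar\mu)\le C(V)\psi_d(n)$.
\end{lem}

For i.i.d.\ points this is the bound of Fournier and Guillin \cite{FG}, except that theirs has a full logarithm when $d=4$. We need the square root to obtain the exact rate. It follows from the multidimensional Rio inequality of Bo{\l}botowski and Bouchitt\'e \cite{BB}, combined with Fourier smoothing as in \cite{BL}.

For nonempty $A\subset\{1,\dots,N\}$, write $\hat\rho_A=|A|^{-1}\sum_{n\in A}\hat\rho_n$ and $\bar\rho_A=|A|^{-1}\sum_{n\in A}\rho_{t_n}$.

\begin{prop}\label{prop:events}
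There are an absolute constant $C_0\ge3$ and a constant $C=C(V)$ such that each of the following events has probability at least $1-N^{-2}$.
\begin{enumerate}
\item[(a)] The times are $\Delta$-regular for $\Delta=C_0\log N/N$.
\item[(b)] For all nonempty $A$, we have
$W_2(\hat\rho_A,\bar\rho_A)\le C\big(N^{-1}+(\log N/M)^{1/4}+(|A|M)^{-1/d}\big)$.
\end{enumerate}
\end{prop}

Taking $|A|=1$ gives $\max_nW_2(\hat\rho_n,\rho_{t_n})\le C\varepsilon_{N,M}$. For $d\le4$ this is $O(r_{N,M})$.

\subsection{Pooling without time labels}\label{sec:pool}

Let $d\ge5$. Put $h=C_0r_{N,M}$, $m=\lceil Nh/2\rceil$, and $b(a)=C_1(h+(aM)^{-1/d})$. The constants $C_1$ and $B$ below depend only on $V,\kappa,L$. If $h>1/2$, or if one of the following steps has no output, set $y_n=\hat\rho_n$.

\begin{enumerate}
\item Split each batch into its first $\lfloor M/2\rfloor$ samples and the rest. Form the pools $\hat\rho_A$ from the first parts only.
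\item Call a set $S$ of $m$ indices \emph{coherent} if $W_2(\hat\rho_A,\hat\rho_S)\le2b(|A|)$ for all nonempty $A\subset S$. Among the pools of coherent sets, choose a maximal family $\nu_1,\dots,\nu_p$ with mutual distances at least $3Bh$.
\item Let $R=4Bh$. For each pair $\{k,l\}$ with $W_2(\nu_k,\nu_l)\ge3R$, use the second part of batch $n$ to test between the closed balls of radius $R$ about $\nu_k$ and $\nu_l$. The test compares a sample mean with a threshold, and is specified in the proof. Let $y_n$ be the first $\nu_k$ which loses none of its tests.
\end{enumerate}

\begin{prop}[Pooling]\label{prop:pool}
Let $d\ge5$ and $\kappa,L\ge1$. For suitable $C_1,B,C$ and every $\rho\in\cC(\kappa,L)$, we have $\max_nW_2(y_n,\rho_{t_n})\le Cr_{N,M}$ with probability at least $1-3N^{-2}$.
\end{prop}

\section{Optimal rates for the seriation problem}\label{sec:ser}

\subsection{Minimax theory}

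\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\kappa>1$ and $L\ge L_0(V)$. There is $c=c(V,\kappa)>0$ such that every estimator satisfies the following, where the suprema are over $\rho\in\cC(\kappa,L)$.
\begin{enumerate}
\item[(a)] $\sup\E\,\dd_H(\hat\gamma,\rho)\ge c\big(\log N/N+(NM)^{-1/(d+1)}\big)$, even if the times are revealed.
\item[(b)] $\sup\E\max_nW_2(\hat\gamma_{\hat\tau_n},\rho_{t_n})\ge c\min\{1,(\log N/M)^{1/4}\}$, even if $\rho$ is revealed.
\item[(c)] $\sup\E\,\dd_H(\hat\gamma,\rho)\ge cM^{-1/4}(\log N)^{-3}$.
\end{enumerate}
\end{theorem}

This theorem and Theorem~\ref{thm:joint} are proved in Appendix~\ref{app:ser}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cL\le\diam V$, the upper bounds need proof only when $\beta$, respectively $r_{N,M}$, is small. For the same reason, an event of probability $O(N^{-2})$ contributes $O(r_{N,M})$ to $\E\cL$.

Part (i) follows from Theorem~\ref{thm:det} and Proposition~\ref{prop:events}. Next let $x_n=\hat\rho_n$ if $d\le4$, and $x_n=y_n$ if $d\ge5$. With probability $1-O(N^{-2})$ the times are $\Delta$-regular and $\max_nW_2(x_n,\rho_{t_n})\le\varepsilon$, where $\varepsilon$ and $\Delta$ are known and $O(r_{N,M})$. Theorem~\ref{thm:det} then gives (iii).

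On the same event, and for any $\kappa$, the set $\{x_n\}$ is within Hausdorff distance $\delta=\varepsilon+L\Delta$ of the range of $\rho$. Fix a sequence which is uniformly dense in $\cC(\kappa,L)$. Let $\hat\gamma$ be its first member whose range is within $2\delta$ of $\{x_n\}$, or any fixed curve if there is none. Then $\dd_H(\hat\gamma,\rho)\le3\delta$, so $\dd_F(\hat\gamma,\rho)\le C\delta$ by Lemma~\ref{lem:haus}. Projection pseudotimes have error at most $2\delta+\varepsilon$. This proves the upper bound in (ii). The lower bound is Theorem~\ref{thm:lower}(a) and (b).

For $d\ge2$, the Dirac masses contain an isometric copy of a square, and they are observed without error. So (iv) follows from Propositions~\ref{prop:zigzag} and~\ref{prop:events}(a).
\end{proof}

\subsection{Ordering estimation}

The ordering result of \cite[Proposition 4.4]{W} concerns finitely many fixed points of the curve and the population minimizer. A bound on $\cL$ controls the order of all the batches at once.

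\begin{prop}
Let $\rho\in\cC(\kappa,L)$ and $\cL<\delta$. After possibly reversing $\hat\gamma$, we have $\hat\tau_n<\hat\tau_{n'}$ whenever $t_{n'}-t_n>4\kappa L\delta$. If the times are $\Delta$-regular, the proportion of misordered pairs is therefore $O(\kappa L\delta+\Delta)$.
\end{prop}

\begin{proof}
After a reversal there are nondecreasing $\varphi_1,\varphi_2$ which match $\hat\gamma$ and $\rho$ to within $\delta$. The time $t_n'=\varphi_2(\min\varphi_1^{-1}(\hat\tau_n))$ is a nondecreasing function of $\hat\tau_n$. By \eqref{eq:bilip}, $|t_n'-t_n|\le2\kappa L\delta$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} tells us how to divide a budget of $T=NM$ cells among embryos. For $d\le4$ the best worst-case error has order $(\log^2T/T)^{1/5}$, and it is reached at $N\asymp(T\log^3T)^{1/5}$. For $d\ge5$ it has order $T^{-1/(d+1)}$, and it is reached throughout the range
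\[
T^{1/(d+1)}\log T\lesssim N\lesssim T^{(d-3)/(d+1)}/\log T.
\]
In this range the missing time labels cost only a constant factor, by Theorem~\ref{thm:lower}(a). The exponent $1/4$ comes from distributions with well-separated clusters, so it may improve under a lower bound on the density.

Several questions remain. Like those of \cite{W}, our results concern global minimizers, and the pooling step searches over exponentially many sets. We have not shown that the term $M^{-1/d}$ is unavoidable for unpooled principal curves when $d\ge5$. We do not know whether Theorem~\ref{thm:det} holds at $\kappa=2$. Finally, if the pseudotimes are removed from the loss, our upper and lower bounds differ by a power of $\log N$.

\appendix

\section{Lemmas on the Fr\'echet distance}

From now on $\ell=\Len(\rho)$, and $\tilde\rho:[0,\ell]\to X$ is the arclength parametrization of $\rho$.

\begin{lem}\label{lem:mono}
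Let $\gamma$ be a curve, $0=\tau_1\le\dots\le\tau_m=1$, and $u_1,\dots,u_m\in[0,\ell]$. Suppose that:
\begin{enumerate}
\item[(a)] for $k<m$, we have $|u_k-u_{k+1}|\le\delta$, and $\dd(\gamma_\tau,\tilde\rho(u_k))\le\delta$ on $[\tau_k,\tau_{k+1}]$;
\item[(b)] every point of $[0,\ell]$ is within $\delta$ of some $u_k$;
\item[(c)] $u_k\le u_l+\delta$ whenever $k<l$.
\end{enumerate}
Then $\dd_F(\gamma,\rho)\le4\delta$.
\end{lem}

\begin{proof}
Put $\bar u_1=0$, $\bar u_m=\ell$, and $\bar u_k=\max_{j\le k}u_j$ otherwise. This sequence is nondecreasing, and $|\bar u_k-u_k|\le2\delta$ by (b) and (c). Match $[\tau_k,\tau_{k+1}]$ linearly with $[\bar u_k,\bar u_{k+1}]$. Every point of the latter interval is within $3\delta$ of $u_k$.
\end{proof}

\begin{lem}\label{lem:haus}
If $\gamma,\rho\in\cC(\kappa,L)$, then $\dd_F(\gamma,\rho)\le C(\kappa,L)\,\dd_H(\gamma,\rho)$.
\end{lem}

\begin{proof}
Let $\delta>\dd_H(\gamma,\rho)$. Take a partition $(\tau_k)$ of mesh at most $\delta$, and choose $u_k$ with $\dd(\gamma_{\tau_k},\tilde\rho(u_k))\le\delta$. By \eqref{eq:speed} and \eqref{eq:bilip}, conditions (a) and (b) hold with some $\delta_1=O(\delta)$. If $i\le j\le k$ and $|u_i-u_k|\le\delta_1$, then \eqref{eq:bilip} for $\gamma$ gives $\tau_k-\tau_i=O(\delta)$. Consequently $|u_j-u_i|\le\delta_2$, for some $\delta_2=O(\delta)$.

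Let $u_p$ be the smallest term and $u_q$ the largest. Reversing $\gamma$ if necessary, assume $p\le q$. Let $k<l$ and $u_k>u_l$. If $k\ge p$, some $i\in[p,k]$ has $|u_i-u_l|\le\delta_1$, so $u_k\le u_i+\delta_2\le u_l+\delta_1+\delta_2$. If $k<p$, some $i\in[p,q]$ has $|u_i-u_k|\le\delta_1$, so $u_k\le u_p+\delta_2\le u_l+\delta_2$. Lemma~\ref{lem:mono} applies.
\end{proof}

The next fact is contained in the proof of \cite[Theorem 4.2]{W}.

\begin{lem}\label{lem:rigid}
Let $\rho$ be injective with $\ell<\infty$. If $\Len(\gamma)\le\ell$ and the range of $\gamma$ contains the range $P$ of $\rho$, then $\dd_F(\gamma,\rho)=0$.
\end{lem}

\begin{proof}
Every curve satisfies $\Len(\gamma)=\int\#\gamma^{-1}(y)\,d\mathcal H^1(y)$ \cite[2.10.13]{Fe}. In particular $\mathcal H^1(P)=\ell$. So $\gamma$ covers almost every point of $P$ exactly once, and its range outside $P$ is $\mathcal H^1$-null. If $\gamma$ left the closed set $P$, it would have a nonconstant subarc outside $P$, which has positive measure. Hence $\gamma=\rho\circ\varphi$ for a continuous surjection $\varphi$. If $\varphi$ were not monotone, it would take every value in some interval twice, which is impossible.
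\end{proof}

\section{Deferred proofs}

\subsection{Proofs for Section~\ref{sec:metric}}\label{app:metric}

We use \eqref{eq:F} for sequences $\zeta$ with any number of entries, and put $R(\zeta)=\max_n\min_k\dd(x_n,\zeta_k)$. Deleting an entry cannot increase the length, and repeating one changes nothing. So a minimizer $\gamma$ over $K$-tuples also minimizes over shorter sequences. Define $s_n$ by $\rho_{t_n}=\tilde\rho(s_n)$. The \emph{mass} of a set of data points is its cardinality divided by $N$.

Under the hypotheses of Theorem~\ref{thm:det} we have $1/L\le\ell\le L$. Moreover, for every interval $I\subset[0,\ell]$ with $|I|\ge L\Delta$,
\begin{equation}\label{eq:mass}
|I|/(2L)\le\operatorname{mass}\{n:s_n\in I\}\le2L|I|.
\end{equation}
The next lemma lets us use competitors with too many knots.

\begin{lem}\label{lem:surplus}
Let $K\ge4$ and $R\ge\max\{\varepsilon,4L/K\}$. If $\zeta$ has at most $K+j$ entries and $R(\zeta)\le R$, then $F(\gamma)\le F(\zeta)+32jR^2/K$.
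\end{lem}

\begin{proof}
We may assume that $\zeta$ has exactly $K+j$ entries. Cover $[0,\ell]$ by $\lceil\ell/R\rceil\le K/2$ intervals of length at most $R$. For each interval containing some $s_n$, choose one such $n$ and mark an entry within $R$ of $x_n$. Every data point is then within $2R+2\varepsilon\le4R$ of a marked entry. Assign each data point to a nearest entry. Among the at least $K/2+j$ unmarked entries, delete the $j$ which receive the least mass. They receive total mass at most $2j/K$, so $F$ increases by at most $16R^2\cdot2j/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Write $h=\sqrt\beta$. The constants $C_1,\kappa',A,\alpha,C_2$ below depend only on $\kappa$ and $L$. The constant $\theta$ is chosen last, small enough for each of finitely many inequalities. Recall that $h\le\theta$ and $\varepsilon,\Delta,1/K\le\theta h$.

\medskip\noindent\emph{Step 1: every data point is close to a knot.}
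We show that $R:=R(\gamma)\le C_1h$, where $C_1=12\sqrt L$. We may assume $R\ge h$. The data have diameter at most $3\ell$, so comparison with a single knot shows that some data point is within $3\ell$ of a knot. Hence $R\le6\ell$.

Choose $x_n$ at distance $R$ from the knots, and insert it directly after its nearest knot. The length increases by at most $2R$. The points $x_{n'}$ with $|s_{n'}-s_n|\le R/8$ have mass at least $R/(16L)$, by \eqref{eq:mass}. They lie within $R/4$ of $x_n$, so the squared distance from each of them to the knots falls by at least $R^2/2$. Lemma~\ref{lem:surplus} gives
\[
\frac{R^3}{32L}\le2h^2R+\frac{32R^2}K\le2h^2R+32\theta R^3.
\]
For small $\theta$ this implies $R^2\le128Lh^2$, as required.

\medskip\noindent\emph{Step 2: coordinates for the knots.}
Assign each data point to one nearest knot, and delete the knots which receive no point. Call the remaining sequence $y_1,\dots,y_m$. The fit is unchanged, so by minimality the length is unchanged too. Thus $\hat\gamma$ starts at $y_1$, ends at $y_m$, and has length $\dd(y_k,y_{k+1})$ between $y_k$ and $y_{k+1}$. Put $D=(C_1+1)h$. By Step 1 there are $v_k\in[0,\ell]$ with $\dd(y_k,\tilde\rho(v_k))\le D$.

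Call the pair $(y_k,y_{k+1})$ a \emph{jump} if its length exceeds $1/(2L)$, and an \emph{edge} otherwise. Let $J$ be the number of jumps. The edges form $J+1$ paths, possibly single knots, which we call \emph{runs}. For $y_k,y_l$ in the same run, let $\lambda(k,l)$ be the length of the run between them. Cut this portion at knots into at most $1+4L\lambda(k,l)$ pieces, each of length at most $3/(4L)$. Since $2D\le1/(4L)$, we can apply \eqref{eq:distortion} to the ends of each piece. Summing, and taking $\theta$ small,
\[
|v_k-v_l|\le\kappa\lambda(k,l)+2\kappa D\big(1+4L\lambda(k,l)\big)\le\kappa'\lambda(k,l)+4D,\qquad\kappa'=\frac{\kappa+2}2<2.
\]
Define $u_k=\min_l\,(v_l+\kappa'\lambda(k,l))$, the minimum being over the run of $y_k$. Then $\max\{0,v_k-4D\}\le u_k\le v_k$, so $\dd(y_k,\tilde\rho(u_k))\le5D$. Also, the \emph{span} $|u_k-u_{k+1}|$ of an edge is at most $\kappa'$ times its length.

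If $x_n$ is assigned to $y_k$, then $\dd(\tilde\rho(s_n),\tilde\rho(u_k))\le6D$, and so $|s_n-u_k|\le12D$. By \eqref{eq:mass}, every point of $[0,\ell]$ is within $13D$ of some $u_k$. Put $\delta=26D$.

\medskip\noindent\emph{Step 3: blocks.}
Sort the knots by $u_k$, breaking ties arbitrarily. Between neighbors in this order lies a \emph{gap}. Its width, the difference of their coordinates, is at most $\delta$. An edge \emph{crosses} the gaps between its endpoints, and its span is their total width. A gap is \emph{empty} if no edge crosses it, and \emph{simple} if exactly one edge does.

Let $Z$ be the number of empty gaps, and $q_e$ the number of simple gaps crossed by the edge $e$. Cut the sorted list at all empty and simple gaps, and contract each part to a vertex. The resulting graph has $Z+\sum_eq_e+1$ vertices, $\#\{e:q_e\ge1\}$ edges other than loops, and at most $J+1$ components. Therefore
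\begin{equation}\label{eq:euler}
Z+\sum_{e:\,q_e\ge1}(q_e-1)\le J.
\end{equation}

Choose $A\ge1$ so large that $\frac2{\kappa'(1+1/A)}=1+2\alpha$ with $\alpha>0$. Note that $\alpha<1$. A \emph{bridge} is an edge with $q_e=1$ and span at most $A\delta$. Cut the sorted list at the simple gaps of the bridges, and call the parts \emph{blocks}. Each pair of neighboring blocks is joined by exactly one bridge, and every other edge lies inside a block.

For a block $B$, let $I_B$ be the smallest interval containing its coordinates. Let $\lambda_B$ and $\sigma_B$ be the total length and total span of the edges inside it. Let $j_B$ be twice the number of empty gaps inside $B$, plus the number of simple gaps inside $B$ whose edge has $q_e\ge2$. By \eqref{eq:euler}, $\sum_Bj_B\le2J$.

Every other simple gap inside $B$ is crossed by its own edge, which lies inside $B$ and has span greater than $A\delta$. So there are at most $\sigma_B/(A\delta)$ such gaps. All the remaining gaps inside $B$ are crossed at least twice. The only edges crossing gaps inside $B$ are its own edges and at most two bridges. Adding up the widths crossed gives
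\[
\sigma_B+2A\delta\ge2|I_B|-j_B\delta-\sigma_B/A.
\]
Since $\sigma_B\le\kappa'\lambda_B$, we conclude that
\begin{equation}\label{eq:block}
\lambda_B\ge(1+2\alpha)|I_B|-(2A+j_B)\delta.
\end{equation}

\medskip\noindent\emph{Step 4: a competitor.}
Let $\mathcal B$ consist of the blocks which contain an end of a run, together with one block maximizing $|I_B|$. Then $|\mathcal B|\le2J+3$. In a block outside $\mathcal B$, every maximal piece of a run has two edges leaving the block, and only the two bridges are available. Such a block is therefore a single piece of a run, leading from its left bridge to its right bridge.

Form a sequence $\zeta$ by listing the blocks from left to right. Keep each block outside $\mathcal B$, oriented from its left bridge to its right bridge. For $B\in\mathcal B$, let $I_B^+$ be the closed $\delta$-neighborhood of $I_B$ in $[0,\ell]$, so that $\delta\le|I_B^+|\le|I_B|+2\delta$. Replace $B$ by the image under $\tilde\rho$ of an increasing grid on $I_B^+$ which includes both ends, has mesh at most $\sqrt\theta h$, and has at most $3|I_B^+|/(\sqrt\theta h)$ points.

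Consider neighboring blocks, and let $a$ be the largest coordinate in the left one. At their junction, the end of a kept block is within $(A+1)\delta$ of $\tilde\rho(a)$, and the end of a replaced block is within $\delta$ of $\tilde\rho(a)$. So a junction involving a replaced block has length at most $(A+2)\delta$. Two kept blocks are joined by their old bridge, and the old jumps are discarded. Hence
\[
\Len(\zeta)-\Len(\gamma)\le-\frac J{2L}+\sum_{B\in\mathcal B}\big(|I_B^+|-\lambda_B+2(A+2)\delta\big).
\]

Data assigned to kept blocks are no farther from the knots than before. Data assigned to $B\in\mathcal B$ have $s_n\in I_B^+$, so they have mass at most $2L|I_B^+|$ and lie within $2\sqrt\theta h$ of the new knots. The fit thus increases by at most $8L\theta h^2\sum_{\mathcal B}|I_B^+|$, and $R(\zeta)\le C_1h$. The error term in Lemma~\ref{lem:surplus} is at most $96C_1^2\sqrt\theta h^2\sum_{\mathcal B}|I_B^+|$. For small $\theta$, these two quantities add up to at most $\alpha\beta\sum_{\mathcal B}|I_B^+|$.

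Apply Lemma~\ref{lem:surplus}, divide by $\beta$, and insert \eqref{eq:block}. With $C_2=4A+8$, we obtain
\[
\frac J{2L}+\alpha\sum_{B\in\mathcal B}|I_B|\le(2J+3)C_2\delta+2J\delta.
\]
For small $\theta$ we have $(5C_2+2)\delta<1/(2L)$, which forces $J=0$. It follows that every block has $|I_B|\le3C_2\delta/\alpha$.

\medskip\noindent\emph{Step 5: conclusion.}
Since $J=0$, the path $y_1,\dots,y_m$ passes exactly once between each pair of neighboring blocks. After a reversal, it therefore visits the blocks in increasing order. By Step 4, $u_k\le u_l+O(h)$ for $k<l$, and every edge has span $O(h)$, hence length $O(h)$. Lemma~\ref{lem:mono} gives $\dd_F(\hat\gamma,\rho)=O(h)$. By Step 1, $\dd(\hat\gamma_{\hat\tau_n},\rho_{t_n})\le C_1h+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zigzag}]
Here $C$ depends only on $\kappa$ and $a$. We choose $\eta>0$ small, and then $c\le\eta$ small in terms of $\eta$.

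\medskip\noindent\emph{Step 1: the curve.}
Let $m=\lceil a\eta^{1/4}/\sqrt\beta\,\rceil$ and $b=a/m$. For small $c$ we have
\[
\sqrt\eta\,b^2\le\beta\le4\sqrt\eta\,b^2,\qquad\kappa b\le\min\{a,\eta\},\qquad\Delta\le\eta/m,\qquad K\ge m+1.
\]
Let $\rho$ be the zigzag through $p_i=(ib,\,(i\bmod2)\,b\sqrt{\kappa^2-1})$, $0\le i\le m$. Every arc has length $\kappa$ times its horizontal extent, so \eqref{eq:distortion} holds. On each side, spend time $(1-\eta)/(2m)$ on each of the two end portions of length $\eta\kappa b$, and time $\eta/m$ on the middle portion, at constant speeds. These speeds do not depend on $\beta$, so $\rho\in\cC(\kappa,L)$ with $L=L(\kappa,a,\eta)$. By regularity, the end portions at each vertex carry mass at least $1/(8m)$, and the middle portions carry total mass at most $2\eta$.

\medskip\noindent\emph{Step 2: a short route.}
Visit the even vertices from left to right and then the odd ones from right to left. This sequence has length at most $2a+\eta$, and fit at most $3\eta\kappa^2b^2\le C\sqrt\eta\,\beta$. Hence any minimizer has length at most $2a+C\sqrt\eta$, and fit at most $C\sqrt\eta\,b^2$. If $e_i$ is the distance from $p_i$ to its knots, then $\sum e_i^2\le Cm\sqrt\eta\,b^2$, so $\sum e_i\le C\eta^{1/4}$.

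Suppose that $\dd_F(\hat\gamma,\rho)\le\eta$. Then the ends of $\hat\gamma$ are within $\eta$ of $p_0$ and $p_m$. Add detours to the vertices and apply the triangle inequality. This yields a path from $p_0$ to $p_m$ which visits each vertex once and has length at most $2a+C\eta^{1/4}$.

\medskip\noindent\emph{Step 3: no such path exists.}
Call the $m-1$ pairs $\{p_i,p_{i+2}\}$ \emph{cheap}. Suppose that $B$ of the $m$ steps of the path are not cheap, and let $S\ge B$ be the sum of their index differences. Exactly $B-1$ cheap pairs are unused. For $1\le i\le m-2$, the gap between the indices $i$ and $i+1$ lies under two cheap pairs, and the path crosses it an odd number of times. So it lies under an unused cheap pair or under a step which is not cheap. Thus $2(B-1)+S\ge m-2$, and $S\ge m/3$.

A step with index difference $j\ne2$ has length at least $(2+\omega j)b$, where $\omega=\min\{\kappa-2,1/3\}$. The path therefore has length at least $2a+\omega a/3$. This contradicts Step 2 for small $\eta$.
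\end{proof}

\subsection{Proofs for Section~\ref{sec:wass}}\label{app:wass}

\begin{proof}[Proof of Lemma~\ref{lem:emp}]
We first derive the form of the inequality of \cite{BB} that we need, by the usual convex envelope proof of Ilmanen's insertion lemma. By Kantorovich duality, $W_2^2(\mu,\nu)=\int\phi\,d\mu-\int\chi\,d\nu$, where $\phi,\chi$ are continuous on $V$, are bounded by $C(V)$, and satisfy $\phi(x)-\chi(y)\le|x-y|^2$. For $z\in\mathbb R^d$ put
\[
f_-(z)=\max_{x\in V}\big(\phi(x)-2|x-z|^2\big),\qquad f_+(z)=\min_{y\in V}\big(\chi(y)+2|y-z|^2\big).
\]
Then $f_-\le f_+$ everywhere, while $\phi\le f_-$ and $f_+\le\chi$ on $V$.

The function $g=f_++2|\cdot|^2$ satisfies $g(z+v)+g(z-v)-2g(z)\le8|v|^2$. Translating convex combinations by $\pm v$ shows that its convex envelope $G$ satisfies the same bound. Since $f_-+2|\cdot|^2$ is convex, $f=G-2|\cdot|^2$ lies between $f_-$ and $f_+$. Its second differences are bounded by $4|v|^2$ in absolute value. Thus $W_2^2(\mu,\nu)\le\int f\,d(\mu-\nu)$. After multiplying by a fixed cutoff, we may regard $f$ as a function with $\|f\|_{W^{2,\infty}}\le C$ on a fixed torus containing $V$.

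Convolution with a Gaussian of variance $b^2\le1$ changes $f$ by at most $Cb^2$. Let $\mathcal F_k$ denote the $k$th Fourier coefficient. Since $\|f\|_{H^2}\le C$, the Cauchy--Schwarz inequality gives
\[
W_2^2(\hat\mu,\bar\mu)\le Cb^2+C\Big(\sum_{k\in\mathbb Z^d}\frac{e^{-cb^2|k|^2}}{(1+|k|)^4}\,|\mathcal F_k(\hat\mu-\bar\mu)|^2\Big)^{1/2}.
\]
By independence, $\E|\mathcal F_k(\hat\mu-\bar\mu)|^2\le C/n$. The weights sum to $O(1)$ for $d\le3$, to $O(\log(2/b))$ for $d=4$, and to $O(b^{4-d})$ for $d\ge5$. Take $b=n^{-1/\max\{d,4\}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:events}]
(a) We may assume $\Delta\le1$. Divide $[0,1]$ into $\lceil10/\Delta\rceil$ equal cells. For large $C_0$, Chernoff's bound shows that with probability at least $1-N^{-2}$ every cell count is between $3/4$ and $5/4$ of its mean. An interval with $|I|\ge\Delta$ contains cells of total length at least $\frac45|I|$, and is covered by cells of total length at most $\frac65|I|$.

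(b) Condition on the times, and let $|A|=a$. Changing one sample changes $W_2^2(\hat\rho_A,\bar\rho_A)$ by at most $(\diam V)^2/(aM)$. By McDiarmid's inequality and Lemma~\ref{lem:emp},
\[
W_2^2(\hat\rho_A,\bar\rho_A)\le C\psi_d(aM)+2(\diam V)^2\sqrt{\log N/M}
\]
except with probability $N^{-8a}$. There are at most $N^a$ sets of size $a$, and $\sum_{a\ge1}N^{-7a}\le N^{-2}$. This proves (b) for $d\ne4$. For $d=4$, note that $\psi_4(aM)\le C\sqrt{\log N/M}$ if $aM\le N^5$, and $\psi_4(aM)\le CN^{-2}$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pool}]
The claim is trivial if $h>1/2$. Otherwise $M\ge2$ and $1/h+1\le N$. Work on the events of Proposition~\ref{prop:events} for the first parts of the batches. Divide $[0,1]$ into $\lfloor1/h\rfloor$ equal \emph{windows}, whose length lies in $[h,2h]$. Identify a window $T$ with the set of indices whose times it contains, and let $\rho^T$ be the value of $\rho$ at its midpoint. Each window contains at least $m$ indices. Since $NM\ge h^{-d-1}$, we have
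\begin{equation}\label{eq:mM}
mM\ge h^{-d}/2,\qquad b(m)\le3C_1h.
\end{equation}

\noindent\emph{Step 1: every point of the curve is near a coherent pool.}
If $\emptyset\ne A\subset T$, convexity of $W_2^2$ gives $W_2(\bar\rho_A,\rho^T)\le Lh$. So, for large $C_1$,
\begin{equation}\label{eq:window}
W_2(\hat\rho_A,\rho^T)\le b(|A|).
\end{equation}
Every $m$-element subset of a window is therefore coherent. Every $\rho_t$ is within $(3C_1+L)h$ of the pool of such a subset.

\medskip\noindent\emph{Step 2: every coherent pool is near the curve.}
Let $S$ be coherent, and put $R_T=W_2(\hat\rho_S,\rho^T)$ and $a_T=|S\cap T|$. Suppose that $R_T\ge Bh$ for all $T$, where $B\ge6C_1+L$. If $a_T\ge1$, then coherence and \eqref{eq:window} give $R_T\le3b(a_T)$. Hence
\[
a_T\le M^{-1}(6C_1/R_T)^d.
\]
By \eqref{eq:bilip}, for $r\ge h$ at most $3\kappa Lr/h$ windows have $R_T\le r$. Grouping the windows dyadically by $R_T$ and using \eqref{eq:mM},
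\[
m=\sum_Ta_T\le\frac CM\sum_{i\ge0}2^iB\,(2^iBh)^{-d}\le C'B^{1-d}m,
\]
where $C'$ does not depend on $B$. This is impossible for large $B$.

So each $\nu_k$ is within $Bh$ of a point of the curve. The times of these points are at least $Bh/L\ge h$ apart, so $p\le N$. By Step 1 and maximality, each $\rho_t$ is within $R=4Bh$ of some $\nu_k$.

\medskip\noindent\emph{Step 3: the tests.}
Suppose $W_2(\nu_k,\nu_l)\ge3R$. The closed balls of radius $R$ about $\nu_k$ and $\nu_l$ are convex and compact. If $\mu$ lies in the first and $\mu'$ in the second, then
\[
R^2\le W_2^2(\mu,\mu')\le\frac{(\diam V)^2}2\sup_{\|f\|_\infty\le1}\int f\,d(\mu-\mu').
\]
By the minimax theorem, a single continuous $f$ with $\|f\|_\infty\le1$ satisfies $\int f\,d(\mu-\mu')\ge R^2/(\diam V)^2$ for all such pairs. Choosing $f$ from a fixed countable dense set makes the choice measurable. The test compares the mean of $f$ over the second part of the batch with the midpoint between $\inf_\mu\int f\,d\mu$ and $\sup_{\mu'}\int f\,d\mu'$.

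Condition on the times and the first parts. If $\rho_{t_n}$ lies in one of the two balls, then by Hoeffding's inequality that ball loses with probability at most $e^{-cMR^4}$. Since $Mh^4\ge\log N$, this is at most $N^{-4}$ for large $B$. For each $n$, fix $\nu_{k(n)}$ within $R$ of $\rho_{t_n}$. With probability at least $1-N^{-2}$, every $\nu_{k(n)}$ wins all its tests for batch $n$. Then $y_n$ exists and is within $3R$ of $\nu_{k(n)}$, hence within $4R$ of $\rho_{t_n}$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ser}}\label{app:ser}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
After a translation and a dilation, we may assume $V\supset[0,1]^d$. The curves below have speeds in $[1/9,1]$ and satisfy the inequality in \eqref{eq:distortion} for all pairs of times. So undoing the dilation affects only $L_0$ and $c$.

For $z\in[0,\frac13]$ and $\nu\in\cP([\frac23,1]^d)$, put $\Phi(z,\nu)=\frac12\delta_{ze_1}+\frac12\nu$. Then
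\begin{equation}\label{eq:product}
W_2^2\big(\Phi(z,\nu),\Phi(z',\nu')\big)=\tfrac12|z-z'|^2+\tfrac12W_2^2(\nu,\nu').
\end{equation}
Indeed, a plan which sends mass from $ze_1$ to a point $v'$ of the cube also sends mass from a point $v$ of the cube to $z'e_1$. Since $\langle v-ze_1,v'-z'e_1\rangle>0$, its support is not monotone, so it is not optimal.

\medskip\noindent\emph{Step 1: proof of (a).}
Fix $\sigma\in(0,\frac16]$ with $\sqrt{1+9\sigma^2}\le\kappa$, and integers $1\le G\le J$. Let $v_i$ be the centers of the $G^d$ congruent subcubes of $[\frac23,1]^d$, and let $g(t)=\sigma\operatorname{dist}(t,J^{-1}\mathbb Z)$. For an array $\omega$ of $G^d\times J$ bits, define
\[
\nu_t^\omega=G^{-d}\sum_i\delta_{v_i+\omega_{ij}g(t)e_1}\quad\text{for }t\in\Big[\frac{j-1}J,\frac jJ\Big],\qquad\rho_t^\omega=\Phi(t/3,\nu_t^\omega).
\]
The curve $\nu^\omega$ is $\sigma$-Lipschitz, so $\rho^\omega\in\cC(\kappa,L)$ by \eqref{eq:product}.

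Let $H_j(\omega,\omega')$ be the proportion of indices $i$ with $\omega_{ij}\ne\omega'_{ij}$, and let $t$ be the midpoint of the $j$th interval. Matching atoms with the same index is optimal, so $W_2(\nu_t^\omega,\nu_t^{\omega'})=\frac\sigma{2J}\sqrt{H_j}$. For every $s$,
\[
W_2(\nu_t^\omega,\nu_t^{\omega'})\le W_2(\nu_t^\omega,\nu_s^{\omega'})+|s-t|/3\le2W_2(\rho_t^\omega,\rho_s^{\omega'}).
\]
Thus $\dd_H(\rho^\omega,\rho^{\omega'})\ge\frac\sigma{4J}\max_jH_j$. If $\hat\omega$ minimizes $\dd_H(\hat\gamma,\rho^{\hat\omega})$, then
\[
\dd_H(\hat\gamma,\rho^\omega)\ge\frac\sigma{8J}\max_jH_j(\omega,\hat\omega).
\]

Draw $\omega$ uniformly. Reveal the times and the index of the atom from which each sample was drawn, all of which are independent of $\omega$. If no sample comes from atom $i$ during interval $j$, then $\hat\omega_{ij}$ is wrong with conditional probability $1/2$.

First take $G=J=\lceil(2NM)^{1/(d+1)}\rceil$. At least half of the bits are unsampled, so $\E\max_jH_j\ge1/4$.

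Next take $G=1$ and $J=\lceil2N/\log N\rceil+1$. The number $Z$ of intervals containing no $t_n$ satisfies $\E Z=J(1-1/J)^N\ge JN^{-1/2}\ge1$ and $\E Z^2\le\E Z+(\E Z)^2$. So $\mathbb P(Z\ge1)\ge1/2$, and again $\E\max_jH_j\ge1/4$. The two choices prove (a).

\medskip\noindent\emph{Step 2: a direction which is hard to observe.}
Fix $\lambda\in(1,2]$, $\eta\in(0,\frac14]$ and $\sigma\in(0,\frac16]$ with
\begin{equation}\label{eq:params}
\frac{1+\sigma}{(1/\lambda-\sigma)\sqrt{1-\eta}}\le\min\{\kappa,2\}.
\end{equation}
Let $w>0$ be such that $1/(3w)$ is an integer and $m:=9w^2/\eta^2\le1/2$. Let $[v,v']$ be an edge of $[\frac23,1]^d$. For $|x|\le w$, put $p(x)=3\sqrt m\,x$, so that $|p(x)|\le\eta m$, and
\[
\nu_x=\Big(\frac{1-m}2-p(x)\Big)\delta_v+m\operatorname{Unif}[v,v']+\Big(\frac{1-m}2+p(x)\Big)\delta_{v'},\qquad\mu_{z,x}=\Phi(z,\nu_x).
\]
The quantile functions of the $\nu_x$ are translates of a ramp of height $1/3$ and width $m$. With $u=|p(x)-p(x')|\le2\eta m$, integration gives
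\[
W_2^2(\nu_x,\nu_{x'})=\frac19\Big(\frac{u^2}m-\frac{u^3}{3m^2}\Big)=|x-x'|^2\Big(1-\frac u{3m}\Big).
\]
So $(z,x)\mapsto\mu_{z,x}$ multiplies Euclidean distances on $[0,\frac13]\times[-w,w]$ by factors between $\sqrt{(1-\eta)/2}$ and $1/\sqrt2$.

The density of $\mu_{z,x}$ with respect to $\mu_{z,0}$ is $1+p(x)\xi$. Here $\xi$ equals $\mp2/(1-m)$ at $v,v'$ and vanishes elsewhere. It has mean zero, $|\xi|\le4$, and $|p(x)\xi|\le1/2$. Bounding relative entropy by the $\chi^2$ divergence, we get
\begin{equation}\label{eq:KL}
\operatorname{KL}(\mu_{z,x}^{\otimes M},\mu_{z,x'}^{\otimes M})\le32Mu^2\le C_\eta Mw^4.
\end{equation}

\noindent\emph{Step 3: a curve which often moves in that direction.}
We construct a periodic polygonal line whose arcs are at most $\lambda$ times as long as their chords, and which has a vertical side. Choose $\vartheta=\pi/(2k)$ with $k\ge2$ and $1/\cos\vartheta<\lambda$. Start from the zigzag of period $1$ which rises from the origin and has slopes $\pm\tan\vartheta$. In each period, replace a short central portion of the rising side by an isosceles tent with base angles $\vartheta$. One side of the tent has direction $2\vartheta$. Repeat on that side, and continue until a side has direction $k\vartheta=\pi/2$.

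At each stage, an arc inside one modified side has arc-to-chord ratio at most $1/\cos\vartheta$. Any other arc meeting a new tent has length bounded below, so its ratio changes by $o(1)$, uniformly, as the tent shrinks. With small enough tents, the supremum of the ratios therefore stays below $\lambda$. Moreover, one period lies in $[0,1]\times[-1,1]$, and its vertical side, of length $\alpha>0$, lies in the left half.

Scale by $w$, and traverse the part over $[0,\frac13]$ at constant speed. Call this plane curve $Q$. It spends at least a fraction $\alpha/2$ of its time on vertical sides. By \eqref{eq:params}, its image under $\mu$ lies in $\cC(\kappa,L)$. This remains true if we add to $Q$ a perturbation which is $\sigma$-Lipschitz in the arclength of $Q$ and keeps it in the rectangle.

\medskip\noindent\emph{Step 4: proof of (b).}
Choose $w\asymp\min\{1,(\log N/M)^{1/4}\}$ with $C_\eta Mw^4\le\log N$, and let $\rho$ be the image of $Q$. Let $\iota$ be the measure-preserving involution of $[0,1]$ which exchanges the two halves of each vertical side by translation, and fixes all other times. Reveal $\rho$ and the sets $\{t_n,\iota(t_n)\}$.

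The batches on vertical sides now pose independent two-point problems with uniform priors. In each, the two candidates are at least $cw$ apart. The Bayes error of such a problem is at least $\frac14e^{-\operatorname{KL}}$ \cite[Lemma 2.6]{T}, which is at least $1/(4N)$ by \eqref{eq:KL}. So any procedure solves all of them with probability at most $(1-\alpha/(8N))^N\le e^{-\alpha/8}$. Apply this to the procedure which selects the candidate nearest to $\hat\gamma_{\hat\tau_n}$. A wrong selection entails an error of at least $cw/2$, which proves (b).

\medskip\noindent\emph{Step 5: proof of (c).}
Choose instead $w\asymp M^{-1/4}$ with $\eta m\sqrt M\le1/8$. Let $q=\lceil\log_2(8N)\rceil$ and $I=4q^3$. As $A$ runs over the subsets of $\{1,\dots,I\}$, the vector $(\sum_{i\in A}i^k)_{0\le k<q}$ takes at most $(2I)^{q^2}<2^I$ values. So two distinct subsets $A,A'$ have the same vector. This is the classical pigeonhole argument for the Prouhet--Tarry--Escott problem.

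Divide one vertical side of $Q$ into $I$ cells of length $w'=\alpha w/I$. On each cell $i\in A$, add a tent of height $\sigma w'/2$ in the positive $z$ direction. Let $\rho^A$ be the image of the resulting curve, and define $\rho^{A'}$ likewise. Both lie in $\cC(\kappa,L)$. The tip of a tent in $A\setminus A'$ is at distance $\sigma w'/2$ from the same cell of the other plane curve, and at least $(1/\lambda-\sigma)w'/2$ from the rest of it. Hence $\dd_H(\rho^A,\rho^{A'})\ge cM^{-1/4}(\log N)^{-3}$.

The density of $\mu_{z,x}^{\otimes M}$ with respect to $\mu_{z,0}^{\otimes M}$ is $\sum_kp(x)^kS_k$, where $S_k$ is the $k$th elementary symmetric polynomial in the $M$ values of $\xi$. Its monomials are orthogonal, so $\|S_k\|_{L^1}\le\|S_k\|_{L^2}\le(4\sqrt M)^k$. The terms with $k\ge q$ therefore have total $L^1$ norm at most $2^{1-q}$.

Now integrate over the unobserved time. Fix a relative position within the cells, and let $x_i$ be the corresponding value of $x$ in cell $i$. It is affine in $i$. The corresponding value of $z$ depends only on whether $i\in A$. So the term of degree $k$ depends on $A$ only through $\sum_{i\in A}p(x_i)^k$. For $k<q$ this sum is the same for $A'$.

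The two laws of a batch thus differ by at most $2^{2-q}\le1/(2N)$ in $L^1$, and the two laws of the whole data set by at most $1/2$. Every test between $\rho^A$ and $\rho^{A'}$ then has average error at least $3/8$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $e_N=N^{-1}\sum_nW_2^2(\hat\rho_n,\rho_{t_n})$. Given the times, its mean is at most $C\psi_d(M)$, and changing one sample changes it by at most $C/(NM)$. By McDiarmid's inequality, it exceeds its mean by more than $M^{-1/2}$ with probability at most $e^{-cN}$. By the Borel--Cantelli lemma, $e_N=O(\psi_d(M))$ almost surely. Also, almost surely the empirical law of the times converges to Lebesgue measure. Fix an outcome with both properties.

Comparison with $K$ knots equally spaced along $\tilde\rho$ gives
\[
\min F\le2e_N+2(\ell/K)^2+\beta\ell=\beta(\ell+o(1)).
\]
So $\Len(\hat\gamma)\le\ell+o(1)$, and the fit tends to zero. By the Arzel\`a--Ascoli theorem, every subsequence of the curves $\hat\gamma$ has a further subsequence converging uniformly to a curve $\gamma$. This limit has $\Len(\gamma)\le\ell$ and $\int_0^1\min_\tau W_2^2(\rho_t,\gamma_\tau)\,dt=0$. By continuity its range contains that of $\rho$, and Lemma~\ref{lem:rigid} gives $\dd_F(\gamma,\rho)=0$. Hence $\dd_F(\hat\gamma,\rho)\to0$ along the whole sequence.
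\end{proof}

\end{document}
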